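\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\PD}{\mathrm{PD}}
\newcommand{\PK}{\mathrm{PK}}
\newcommand{\FRAG}{\mathrm{FRAG}}
\newcommand{\COAG}{\mathrm{COAG}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bq}{\mathbf{q}}

\title{A characterization of Gibbs partitions via independent fragmentation and dual coagulation operators}
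\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ho, James and Lau extended Pitman's coagulation/fragmentation duality to Gibbs partitions generated by a stable subordinator. We prove the converse and find the full range of the duality. Split the blocks of an arbitrary exchangeable partition by independent copies of another arbitrary exchangeable partition. Outside an explicit list of degenerate cases, this operation is reversed by a possibly dependent coagulation if and only if the input is Gibbs of some index $\beta$ and the splitting law is $\PD(\alpha,-\beta)$, where $0\le\alpha<1$ and $-\infty<\beta<\alpha$. The coagulation can be taken independent exactly when the input belongs to the two-parameter family. For inputs with infinitely many infinite blocks, allowing the fragmentation to be dependent as well gives only mixtures of these dualities and trivial operations. We also show that a nontrivial fragmentation operator is determined once it maps two proper Gibbs laws of index $\beta\in(0,1)$ to Gibbs laws of index $\alpha$, and that one law is not enough.
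\end{abstract}

\section{Introduction}

Gibbs partitions, studied in \cite{Pit03} and classified in \cite{GP}, are the exchangeable random partitions of $\N=\{1,2,\ldots\}$ whose finite-dimensional probabilities factor over blocks. They include the two-parameter Poisson--Dirichlet family, and their product form accounts for much of their use in combinatorial stochastic processes and Bayesian statistics \cite{Pit06,DeBlasi}. This paper shows that they are also singled out by their behavior under fragmentation and coagulation.

Let $\Pi$ be an exchangeable partition of $\N$, with restriction $\Pi_n$ to $[n]=\{1,\ldots,n\}$. Blocks are listed in order of their least elements. The probability that $\Pi_n$ equals a given partition with block sizes $\bn=(n_1,\ldots,n_k)$ is a symmetric function $p(\bn)$, the exchangeable partition probability function (EPPF). It satisfies $p(1)=1$ and the addition rule
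\begin{equation}\label{add}
p(\bn)=\sum_{j=1}^k p(n_1,\ldots,n_j+1,\ldots,n_k)+p(\bn,1).
\end{equation}
We write $|\bn|=\sum_j n_j$ and identify laws with their EPPFs. By Kingman's theorem \cite[Chapter 2]{Pit06}, $\Pi$ has ranked frequencies $V=(V_i)$ with $\sum_iV_i\le1$. Given $V$, it is a paintbox partition: independently, each integer takes color $i$ with probability $V_i$ and is a singleton with the remaining probability. Thus $p=\E[p_V]$, where $p_V$ is the paintbox EPPF. We call $p$ \emph{proper} if $\sum_iV_i=1$ a.s.

Let $\one$ and $\zero$ be the laws of the one-block partition and of the partition into singletons. We call their mixtures \emph{degenerate}. For $a,b\ge2$,
\[
p(a)=\E\sum_iV_i^a,\qquad p(a,1)=\E\sum_iV_i^a(1-V_i),\qquad p(a,b)=\E\sum_{i\ne j}V_i^aV_j^b .
\]
These formulas give three facts that we use throughout.
\begin{itemize}
\item If $p\neq\zero$, then $p(a)>0$ for all $a\geq1$.
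\item $p$ is nondegenerate if and only if $p(2,1)>0$, and then $p(a,1)>0$ for all $a\geq1$.
\item $p(2,2)>0$ if and only if $\Pi$ has at least two infinite blocks with positive probability, and then $p(a,b)>0$ for all $a,b\geq1$.
\end{itemize}
Also $p(a)=\int x^{a-1}\mu_p(dx)$, where $\mu_p$ is the law of the frequency of the block containing $1$.

\subsection{Gibbs partitions and Poisson--Kingman distributions}

Let $(x)_j=x(x+1)\cdots(x+j-1)$. Put $w^{[\alpha]}_j=(1-\alpha)_{j-1}$ for $-\infty<\alpha<1$, and $w_j^{[-\infty]}=1$. The class $\G_\alpha$ of Gibbs partitions of index $\alpha\in[-\infty,1)$ consists of the EPPFs
\begin{equation}\label{gibbs}
p(n_1,\ldots,n_k)=v_{n,k}\prod_{j=1}^kw^{[\alpha]}_{n_j},\qquad n=\textstyle\sum_jn_j .
\end{equation}
For such a product, \eqref{add} is the recursion
\begin{equation}\label{rec}
v_{n,k}=(n-k\alpha)v_{n+1,k}+v_{n+1,k+1},
\end{equation}
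with $k$ in place of $n-k\alpha$ when $\alpha=-\infty$. Any real solution of \eqref{rec} is determined by its first column $(v_{n,1})$.

The $\PD(\alpha,\theta)$ EPPF $p_{\alpha,\theta}$ has weights
\begin{equation}\label{pd}
v_{n,k}=\frac{\prod_{j=1}^{k-1}(\theta+j\alpha)}{(1+\theta)_{n-1}},
\end{equation}
where either $0\le\alpha<1$ and $\theta>-\alpha$, or $\alpha<0$ and $\theta=N|\alpha|$ for an integer $N\geq1$. It is proper, with infinitely many blocks in the first case and $N$ blocks in the second. The paintbox law with $N$ frequencies equal to $1/N$ is denoted $\mathrm U_N$, and belongs to $\G_{-\infty}$.

For $0<\alpha<1$, let $T_\alpha$ be the value at time $1$ of a stable subordinator, with density $f_\alpha$ and Laplace transform $e^{-s^\alpha}$. Let $\PD(\alpha|t)$ be the law of its ranked normalized jumps on $[0,1]$ given $T_\alpha=t$. Mixing over a density $h(t)f_\alpha(t)$ gives the Poisson--Kingman law $\PK_\alpha(h\cdot f_\alpha)$. Gnedin and Pitman \cite[Theorem 12]{GP} proved that $\G_\alpha$ consists of the mixtures of $\zero$, $\one$ and the laws
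\begin{equation}\label{extreme}
\begin{array}{ll}
\PD(\alpha|t),\ t>0, & \text{if }0<\alpha<1,\\
\PD(0,\theta),\ \theta>0, & \text{if }\alpha=0,\\
\PD(\alpha,N|\alpha|),\ N\ge2, & \text{if }-\infty<\alpha<0,\\
\mathrm U_N,\ N\ge 2, & \text{if }\alpha=-\infty.
\end{array}
\end{equation}

\subsection{Fragmentation, coagulation and the converse problem}

Let $q$ be an EPPF. The partition $\tilde\Pi=\FRAG_q(\Pi)$ is obtained by intersecting each block of $\Pi$ with its own partition of law $q$. These partitions are independent of each other and of $\Pi$. We write $\FRAG_q(p)$ for the law of $\tilde\Pi$. Consider a nested pair of partitions of $[n]$ with $m$ coarse blocks, the $i$th of which is cut into $k_i$ pieces with sizes $\bn_i=(n_{i1},\ldots,n_{ik_i})$. The probability that $(\Pi_n,\tilde\Pi_n)$ equals this pair is
\begin{equation}\label{joint}
r(\bn_1;\ldots;\bn_m)=p(|\bn_1|,\ldots,|\bn_m|)\prod_{i=1}^mq(\bn_i).
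\end{equation}
In the other direction, for a partition $\Xi$ of $\N$, the partition $\COAG(\tilde\Pi,\Xi)$ merges the $i$th and $j$th blocks of $\tilde\Pi$ when $i$ and $j$ lie in the same block of $\Xi$. Pitman's duality \cite[Theorem 12]{Pit99} is the diagram
\begin{equation}\label{pitman}
\PD(\alpha,\theta)\quad
\begin{array}{c}
\PD(\beta/\alpha,\theta/\alpha)\text{-}\COAG\\
\xrightarrow{\hspace*{1.2in}}\\[-6pt]
\xleftarrow{\hspace*{1.2in}}\\
\PD(\alpha,-\beta)\text{-}\FRAG
\end{array}
\quad\PD(\beta,\theta)
\end{equation}
for $0\le\beta<\alpha<1$ and $\theta>-\beta$, in which both operators are independent of their inputs. His proof compares the two factorizations of the joint law when all four laws are in the two-parameter family, and finds the parameters for which they agree.

James \cite{James10} raised the general problem of finding other dualities, and obtained them for a class of generalized gamma mixtures by letting the coagulation depend on its input. Ho, James and Lau \cite[Theorem 2.1 and Proposition 3.1]{HJL} then proved, for $0<\beta<\alpha<1$, that $\PD(\alpha,-\beta)$ fragmentation maps
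\begin{equation}\label{hjl}
\PK_\beta(h\cdot f_\beta)\quad\text{to}\quad\PK_\alpha(\tilde h\cdot f_\alpha),\qquad \tilde h(s)=\E\big[h\big(sT_{\beta/\alpha}^{1/\alpha}\big)\big],
\end{equation}
and that it is reversed by a dependent coagulation.

Here we determine all dualities of this kind, with no assumption on $p$ or $q$. Section~\ref{sec:frag} extends \eqref{hjl} to all possible indices and mixing laws, shows that only Gibbs inputs of index $\beta$ give Gibbs outputs of index $\alpha$, and proves that two inputs identify the operator. The main result is Theorem~\ref{thm:main} in Section~\ref{sec:dual}: apart from degenerate cases, a dual coagulation exists only for Gibbs inputs and $\PD(\alpha,-\beta)$ fragmentation. It also shows that \eqref{pitman}, continued to $\beta<0$, is the only nondegenerate duality in which both operators are independent. Section~\ref{sec:dep} removes the independence of the fragmentation when there are infinitely many infinite blocks. Section~\ref{sec:one} constructs a different operator taking $\PD(\beta,\beta)$ to $\PD(\alpha,\alpha)$, so one input does not identify the operator. The direct implications rest on the kind of EPPF calculation used in \cite{Pit99}. Our contribution lies in the converses.

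Other extensions of \eqref{pitman} change the type of fragmentation. In \cite{DGM,JLR} only selected blocks are split. In \cite{HJL06}, and in the construction of James \cite{James25} from arbitrary subordinators, the way a block is split may depend on its size or on latent variables attached to it. We do not classify operators of those types. For background see \cite{Bertoin} and \cite[Chapter 5]{Pit06}.

\section{$\PD(\alpha,-\beta)$ fragmentation of Gibbs partitions of arbitrary index}\label{sec:frag}

Call a triple $(\beta,\alpha,q)$ \emph{admissible} if one of the following holds, where $M\ge2$ is an integer.
\begin{enumerate}
\item[(A1)] $0\le\alpha<1$, $-\infty<\beta<\alpha$ and $q=p_{\alpha,-\beta}$.
\item[(A2)] $-\infty<\alpha<0$, $\beta=M\alpha$ and $q=p_{\alpha,-\beta}$.
\item[(A3)] $\alpha=\beta=-\infty$ and $q=\mathrm U_M$.
\end{enumerate}
In cases (A1) and (A2) put $\lambda=1$ and $d_k=\prod_{j=1}^{k-1}(j\alpha-\beta)$. In case (A3) put $\lambda=1/M$ and $d_k=\prod_{j=1}^{k-1}(M-j)$. In every case
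\begin{equation}\label{qform}
w^{[\beta]}_n\,q(n_1,\ldots,n_k)=\lambda^{n-1}d_k\prod_{j=1}^kw^{[\alpha]}_{n_j}.
\end{equation}
Let $D_{k,m}=\sum\prod_{i=1}^md_{|C_i|}$, where the sum is over partitions $\{C_1,\ldots,C_m\}$ of $[k]$ into $m$ blocks.

\begin{thm}\label{thm:frag}
Let $(\beta,\alpha,q)$ be admissible and let $p$ be any EPPF.
\begin{enumerate}
\item[(i)] $\FRAG_q(p)\in\G_\alpha$ if and only if $p\in\G_\beta$.
\item[(ii)] If $p\in\G_\beta$ has weights $(v_{n,m})$, then
\begin{equation}\label{jointgibbs}
r(\bn_1;\ldots;\bn_m)=\lambda^{n-m}v_{n,m}\prod_{i=1}^md_{k_i}\prod_{i,j}w^{[\alpha]}_{n_{ij}},
\end{equation}
and $\FRAG_q(p)$ has weights $\tilde v_{n,k}=\sum_{m=1}^k\lambda^{n-m}D_{k,m}v_{n,m}$.
\item[(iii)] In cases \textup{(A1)} and \textup{(A2)}, the image of $p\in\G_\beta$ is the unique member of $\G_\alpha$ with the same first column of weights. In particular, $\int\PD(\beta,\theta)\nu(d\theta)$ is mapped to $\int\PD(\alpha,\theta)\nu(d\theta)$.
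\end{enumerate}
\end{thm}

\begin{proof}
Summing \eqref{joint} over the coarse partition shows that, for any $p$ and $q$, the EPPF $\tilde p=\FRAG_q(p)$ is
\begin{equation}\label{marg}
\tilde p(n_1,\ldots,n_k)=\sum_{m=1}^k\ \sum_{\{C_1,\ldots,C_m\}}p(n_{C_1},\ldots,n_{C_m})\prod_{i=1}^mq\big((n_j)_{j\in C_i}\big).
\end{equation}
Here the inner sum is over partitions of $[k]$ into $m$ blocks, and $n_C=\sum_{j\in C}n_j$. If $p\in\G_\beta$, inserting \eqref{qform} in \eqref{joint} and \eqref{marg} gives (ii), and hence $\tilde p\in\G_\alpha$.

Conversely, suppose that $\tilde p\in\G_\alpha$. We show by induction on $k$ that $p$ has the form \eqref{gibbs}, with index $\beta$, on arguments with $k$ parts. If this holds for fewer than $k$ parts, dividing \eqref{marg} by $\prod_jw^{[\alpha]}_{n_j}$ gives
\[
\tilde v_{n,k}=\sum_{m<k}\lambda^{n-m}D_{k,m}v_{n,m}+\lambda^{n-k}\frac{p(n_1,\ldots,n_k)}{\prod_jw^{[\beta]}_{n_j}}.
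\]
So the last ratio depends only on $(n,k)$, which proves (i). For (iii), note that $\tilde v_{n,1}=v_{n,1}$ when $\lambda=1$, and that the first column of \eqref{pd} does not involve the index.
\end{proof}

\begin{rem}
For $0<\beta<\alpha<1$ and $p=\PK_\beta(h\cdot f_\beta)$, the formula for $\tilde v_{n,k}$ is the EPPF form of \eqref{hjl} given in \cite[Proposition 4.1]{HJL}.
\end{rem}

The next result shows that no other nontrivial operator maps $\G_\beta$ into $\G_\alpha$, or even two of its proper members.

\begin{thm}\label{thm:two}
Let $\alpha,\beta\in[-\infty,1)$ and let $q\notin\{\zero,\one\}$ be an EPPF. Suppose that $p,p'\in\G_\beta$ are distinct and proper, and that $\FRAG_q(p)$ and $\FRAG_q(p')$ both belong to $\G_\alpha$. Then $(\beta,\alpha,q)$ is admissible.
\end{thm}

\begin{proof}
Let $v,v'$ be the weights of the inputs and $\tilde v,\tilde v'$ those of the outputs. The first columns of $v$ and $v'$ are positive.

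We first show that $\Delta_n=v_{n,1}v'_{n,2}-v_{n,2}v'_{n,1}$ is nonzero for infinitely many $n$. If not, \eqref{rec} with $k=1$ shows that $v_{n,1}/v_{n+1,1}=v'_{n,1}/v'_{n+1,1}$ for large $n$. Hence $p(n)=cp'(n)$ for large $n$, with $c$ constant. By uniqueness in the Hausdorff moment problem, $\mu_p=c\mu_{p'}$ on $(0,1]$. Both measures give this interval mass one, so $c=1$ and $\mu_p=\mu_{p'}$. The first columns then agree, and $p=p'$, a contradiction.

Put $\ell_a=w^{[\beta]}_aq(a)/w^{[\alpha]}_a>0$. For $a+b=n$, equation \eqref{marg} reads
\[
v_{n,1}\frac{w^{[\beta]}_nq(a,b)}{w^{[\alpha]}_aw^{[\alpha]}_b}+v_{n,2}\,\ell_a\ell_b=\tilde v_{n,2},
\]
and the same equation holds with $v'$ and $\tilde v'$. When $\Delta_n\neq0$, solving this linear system shows that $\ell_a\ell_{n-a}$ does not depend on $a$. Thus, for infinitely many $n$,
\begin{equation}\label{reflect}
\frac{\ell_{a+1}}{\ell_a}=\frac{\ell_{n-a}}{\ell_{n-a-1}},\qquad 1\le a\le n-2.
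\end{equation}
The moment ratio $q(j+1)/q(j)$ tends to $s\in(0,1]$, the largest point of the support of $\mu_q$. If exactly one of $\alpha,\beta$ is $-\infty$, then $\ell_{j+1}/\ell_j$ tends to $0$ or $\infty$, contrary to \eqref{reflect}. In the other cases it tends to $s$, and \eqref{reflect} gives $\ell_a=s^{a-1}$ for all $a$.

If $\alpha=\beta=-\infty$, then $q(a)=s^{a-1}$, so $\mu_q=\delta_s$. Every block has frequency $s$, which gives (A3).

Now let $\alpha$ and $\beta$ be finite, and put $\tilde p=\FRAG_q(p)$. We have $0<\tilde p(n)=p(n)q(n)\le s^{n-1}$. So $\tilde p\neq\zero$, and its frequencies are a.s.\ at most $s$. On the other hand, for $\one$ and for each law in the first three lines of \eqref{extreme}, the point $1$ is in the support of the frequency of the block containing $1$. Indeed, in the two-parameter cases this frequency has a beta law, and for $\PD(\alpha|t)$ it has a density on $(0,1)$ proportional to $x^{-\alpha}f_\alpha((1-x)t)$, see \cite{Pit03}. Hence $s=1$, and $\tilde v_{n,1}=\ell_nv_{n,1}=v_{n,1}$.

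Define $d_k=\prod_{j=1}^{k-1}(j\alpha-\beta)$ and the corresponding $D_{k,m}$, without regard to sign. Define $q^*$ by \eqref{qform} with $\lambda=1$, and put $v^*_{n,k}=\sum_mD_{k,m}v_{n,m}$. Considering the block that contains $k+1$ gives
\[
D_{k+1,m}=(k\alpha-m\beta)D_{k,m}+D_{k,m-1},
\]
and therefore
\[
(n-k\alpha)v^*_{n+1,k}+v^*_{n+1,k+1}=\sum_mD_{k,m}\big[(n-m\beta)v_{n+1,m}+v_{n+1,m+1}\big]=v^*_{n,k}.
\]
So $v^*$ and $\tilde v$ solve \eqref{rec} with the same first column, and they coincide. This says that \eqref{marg} remains true when $q$ is replaced by $q^*$. Its $m=1$ term is $p(n)q(\bn)$ with $p(n)>0$, and its other terms involve $q$ only at arguments with fewer parts. Induction on $k$ gives $q=q^*$.

It follows that $d_k\ge0$ for all $k$, and $d_2=\alpha-\beta>0$ because $q\neq\one$. If $\alpha\ge0$ this is (A1). If $\alpha<0$, the factors $j\alpha-\beta$ eventually become negative, so one of them must vanish. This is (A2).
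\end{proof}

\section{Duality via dependent coagulation}\label{sec:dual}

We consider three senses in which a jointly exchangeable nested pair $(\Pi,\tilde\Pi)$, with $\tilde\Pi$ the finer partition, can arise by coagulation. Let $\tilde K_n$ be the number of blocks of $\tilde\Pi_n$.
\begin{enumerate}
\item[(C1)] \emph{Symmetric merging.} For every $n$, conditionally on $\tilde\Pi_n$, the partition of $[\tilde K_n]$ recording which of its blocks are merged in $\Pi_n$ is exchangeable.
\item[(C2)] \emph{Dependent coagulation.} The pair can be realized with $\Pi=\COAG(\tilde\Pi,\Xi)$, where $\tilde\Pi$ and $\Xi$ are conditionally independent paintbox partitions given their ranked frequencies $(\tilde V,Q)$.
\item[(C3)] \emph{Independent coagulation.} Condition (C2) holds with $\tilde V$ and $Q$ independent.
\end{enumerate}
Condition (C2) is the partition form of the composition of bridges $F_V=F_{\tilde V}\circ G_Q$ used in \cite[Section 3]{HJL}, and (C3) is the notion in \cite{Pit99}. Condition (C1) says that $r(\bn_1;\ldots;\bn_m)$ depends only on the multisets $\{n_{ij}\}$ and $\{k_i\}$. Under (C2),
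\begin{equation}\label{coagjoint}
r(\bn_1;\ldots;\bn_m)=\E\big[p_{\tilde V}(\bn_1,\ldots,\bn_m)\,p_Q(k_1,\ldots,k_m)\big].
\end{equation}
Hence (C3) implies (C2), which implies (C1).

\begin{thm}\label{thm:main}
Let $p$ and $q$ be any nondegenerate EPPFs. Let $\Pi$ have law $p$ and let $\tilde\Pi=\FRAG_q(\Pi)$.
\begin{enumerate}
\item[(i)] \textup{(C1)} holds if and only if $p\in\G_\beta$ and $(\beta,\alpha,q)$ is admissible, for some $\alpha$ and $\beta$.
\item[(ii)] \textup{(C2)} holds if and only if $p\in\G_\beta$ and $q=p_{\alpha,-\beta}$, for some $0\le\alpha<1$ and $-\infty<\beta<\alpha$. In that case, given $\tilde V$, the coagulator $\Xi$ is Gibbs of index $\beta/\alpha$, read as $-\infty$ when $\alpha=0$.
\item[(iii)] \textup{(C3)} holds if and only if the conditions in \textup{(ii)} hold and $p=p_{\beta,\theta}$ for some $\theta$. In that case $\tilde\Pi\sim\PD(\alpha,\theta)$. The coagulator has law $\PD(\beta/\alpha,\theta/\alpha)$ if $\alpha>0$, and $\mathrm U_{\theta/|\beta|}$ if $\alpha=0$.
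\end{enumerate}
\end{thm}

\subsection{Exchanging pieces between blocks}

The proof compares two nested pairs that differ by an exchange of pieces. Let $\ba$ be a nonempty list of positive integers with sum $a$. Suppose that one coarse block has pieces $(\ba,x)$ and another is a single piece of size $y$. Any further coarse blocks are uncut, and their sizes form a possibly empty list $\bb$. Exchanging the pieces $x$ and $y$ preserves both multisets in (C1). If the numbers $q(b_i)$ are positive, (C1) and \eqref{joint} therefore give
\begin{equation}\label{swap}
p(a+x,y,\bb)\,q(\ba,x)\,q(y)=p(a+y,x,\bb)\,q(\ba,y)\,q(x).
\end{equation}
The following lemma solves this equation without using the addition rule.

\begin{lem}\label{lem:swap}
Let $p$ and $q$ be nonnegative symmetric functions with $q(1)=1$ that satisfy \eqref{swap}. Suppose that $p(a,b)$, $q(a)$ and $q(a,1)$ are positive for all $a,b\ge1$. Then
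\begin{equation}\label{product}
p(n_1,\ldots,n_m)=v_{n,m}\prod_{i=1}^mw_{n_i},\qquad q(n_1,\ldots,n_k)=\frac{e_k}{w_n}\prod_{j=1}^k\tilde w_{n_j},
\end{equation}
for positive sequences $w,\tilde w$ and nonnegative $v_{n,m},e_k$, with $w_1=\tilde w_1=e_1=e_2=1$.
\end{lem}

\begin{proof}
Taking $y=1$ and $\bb$ empty in \eqref{swap} gives
\begin{equation}\label{swap1}
q(\ba,x)=q(\ba,1)\,q(x)\,\frac{p(a+1,x)}{p(a+x,1)}.
\end{equation}
Apply this to both sides of the identity $q(a,x)=q(x,a)$. With $\rho_a=q(a)/q(a,1)$, the result is
\[
p(a+1,x)/\rho_a=p(a,x+1)/\rho_x .
\]
Define $w_1=1$ and $w_{a+1}=\rho_aw_a$. The last display says that $p(a,x)/(w_aw_x)$ depends only on $a+x$. So the ratio in \eqref{swap1} equals $w_{a+1}w_x/w_{a+x}$.

Put $\hat q(\bn)=w_{|\bn|}q(\bn)$ and $\tilde w_x=\hat q(x)$. Then \eqref{swap1} becomes $\hat q(\ba,x)=\hat q(\ba,1)\tilde w_x$. Replacing the arguments by $1$, one at a time, gives the formula for $q$, with $e_k=\hat q(1,\ldots,1)$. In particular $e_2=\rho_1q(1,1)=1$.

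Finally, insert this formula in \eqref{swap} with $\ba=(1)$. The symmetric function $\bar p(\bn)=p(\bn)/\prod_iw_{n_i}$ then satisfies $\bar p(x+1,y,\bb)=\bar p(x,y+1,\bb)$. Such moves connect all compositions of $n$ into $m$ parts, so $\bar p$ depends only on $(n,m)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of \textup{(i)}]
Sufficiency follows from \eqref{jointgibbs}. Suppose that (C1) holds. Since $p$ and $q$ are nondegenerate, $q(a)$, $q(a,1)$ and $p(a,1)$ are positive for all $a$. Equation \eqref{swap} with $\ba=(1)$, $x=2$, $y=1$ and $\bb$ empty is
\begin{equation}\label{22}
p(3,1)\,q(2,1)=p(2,2)\,q(1,1)\,q(2).
\end{equation}
Hence $p(2,2)>0$, so $p(a,b)>0$ for all $a,b$, and Lemma~\ref{lem:swap} applies.

We now use the addition rule, as in \cite[Lemma 2]{GP}. Let $\rho_n=w_{n+1}/w_n$ and $\tilde\rho_n=\tilde w_{n+1}/\tilde w_n$. By \eqref{product}, the rule \eqref{add} for $q$ is
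\begin{equation}\label{addq}
e_k\rho_n=e_k\sum_{j=1}^k\tilde\rho_{n_j}+e_{k+1}.
\end{equation}
The cases $k=1$ and $k=2$ give $\rho_n=\tilde\rho_n+1$ and $\rho_{a+b}=\tilde\rho_a+\tilde\rho_b+e_3$. Taking $b=1$ shows that $\tilde\rho$ has constant increments. Thus
\[
\tilde\rho_n=cn-A,\qquad\rho_n=cn-B,\qquad B=A-1,
\]
where $c\ge0$ and $A<c$ because $\tilde\rho$ is positive. Now \eqref{addq} gives $e_k=\prod_{j=1}^{k-1}(jA-B)$. If $A<0$, the condition $e_k\geq0$ forces $B=MA$ for an integer $M\ge2$.

If $c>0$, set $\alpha=A/c$ and $\beta=B/c$, so that $\beta<\alpha<1$. Then
\[
w_n=c^{n-1}w^{[\beta]}_n,\qquad\tilde w_n=c^{n-1}w^{[\alpha]}_n,\qquad e_k=c^{k-1}\prod_{j=1}^{k-1}(j\alpha-\beta).
\]
By \eqref{product}, $p\in\G_\beta$ and $q=p_{\alpha,-\beta}$, and we are in case (A1) or (A2).

If $c=0$, then $A<0$ and $B=MA$. So $w_n=(M|A|)^{n-1}$, $\tilde w_n=|A|^{n-1}$ and $e_k=|A|^{k-1}\prod_{j=1}^{k-1}(M-j)$. Hence $p\in\G_{-\infty}$ and $q=\mathrm U_M$, which is (A3).
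\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Suppose that (C2) holds. By (i), we need only exclude (A2) and (A3), in which $q$ has exactly $M\ge2$ blocks. Write $1^j$ for a list of $j$ ones. We saw that $p(M,M)>0$, so
\[
r(1^M;1^M)=p(M,M)\,q(1^M)^2>0.
\]
By \eqref{coagjoint}, with positive probability both $p_{\tilde V}(1^{2M})$ and $p_Q(M,M)$ are positive. On that event $p_Q$ is nondegenerate, so $p_Q(2M-1,1)>0$. Hence $r(1^{2M-1};1)>0$. This contradicts \eqref{joint}, since $q(1^{2M-1})=0$.

Conversely, assume (A1) and $p\in\G_\beta$. Each infinite block of $\Pi$ is cut into infinitely many pieces, so $\tilde\Pi$ has infinitely many blocks a.s. There is therefore a unique partition $\Xi$ of $\N$ with $\Pi=\COAG(\tilde\Pi,\Xi)$. By \eqref{jointgibbs}, on the event $\{\tilde K_n=K\}$,
\begin{equation}\label{condcoag}
\Pp\big(\Xi_K=\{C_1,\ldots,C_m\}\,\big|\,\tilde\Pi_n\big)=\frac{v_{n,m}}{\tilde v_{n,K}}\prod_{i=1}^md_{|C_i|}.
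\end{equation}
Let $\delta=\beta/\alpha$. We have $d_j=\alpha^{j-1}w^{[\delta]}_j$ if $\alpha>0$, and $d_j=|\beta|^{j-1}w_j^{[-\infty]}$ if $\alpha=0$. So \eqref{condcoag} has the form \eqref{gibbs} with index $\delta$. Restriction from $[K]$ to $[K-1]$ preserves this form, the new weights being given by \eqref{rec}.

Thus, for fixed $k$ and on $\{\tilde K_n\ge k\}$, the law of $\Xi_k$ given $\tilde\Pi_n$ has Gibbs form with index $\delta$ and depends only on $(n,\tilde K_n)$. Let $n\to\infty$. By martingale convergence, the law of $\Xi$ given $\tilde\Pi$ belongs to $\G_\delta$ a.s. It is a limit of functions of $(n,\tilde K_n)$, so it is unchanged when a finite permutation of $\N$ is applied to $\tilde\Pi$. The Hewitt--Savage law, applied to the paintbox construction given $\tilde V$, shows that it is a function of $\tilde V$. Hence, given $\tilde V$, the partition $\Xi$ is exchangeable and independent of $\tilde\Pi$. Conditioning also on its frequencies $Q$ gives (C2).
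\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
Suppose that (C3) holds, and let $g$ be the EPPF of $\Xi$. Part (ii) applies. Compare \eqref{jointgibbs} with \eqref{coagjoint} when the fine partition has two blocks. For $n\ge2$ this gives
\[
v_{n,1}d_2=\tilde v_{n,2}\,g(2),\qquad v_{n,2}=\tilde v_{n,2}\,g(1,1).
\]
The left sides are positive, so $v_{n,2}=\kappa v_{n,1}$ for a constant $\kappa>0$. Put $\theta=\kappa-\beta$. The recursion for $\G_\beta$ gives $v_{n,1}=(n+\theta)v_{n+1,1}$, so $v_{n,1}=1/(1+\theta)_{n-1}$. The array \eqref{pd}, with $\beta$ in place of $\alpha$, solves the same recursion and has this first column. Hence $p=p_{\beta,\theta}$. This step is a variant of Kerov's characterization of the two-parameter family \cite[Corollary 4]{GP}.

Conversely, if $p=p_{\beta,\theta}$, then $\theta>-\beta>-\alpha$. With $k=\sum_ik_i$, equation \eqref{jointgibbs} becomes
\[
r(\bn_1;\ldots;\bn_m)=p_{\alpha,\theta}(\bn_1,\ldots,\bn_m)\times\frac{\prod_{j=1}^{m-1}(\theta+j\beta)}{\prod_{j=1}^{k-1}(\theta+j\alpha)}\prod_{i=1}^md_{k_i}.
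\]
The second factor is the EPPF of the stated coagulator at $(k_1,\ldots,k_m)$, which proves (C3).
\end{proof}

\subsection{Degenerate inputs and operators}

The following result completes the classification.

\begin{prop}\label{prop:deg}
Let $\Pi$ have law $p$, let $\tilde\Pi=\FRAG_q(\Pi)$, and suppose that at least one of $p,q$ is degenerate.
\begin{enumerate}
\item[(i)] \textup{(C1)} and \textup{(C2)} are equivalent. They hold if and only if $p$ is degenerate, or $q\in\{\zero,\one\}$, or $q$ is degenerate and $p(2,2)=0$.
\item[(ii)] \textup{(C3)} holds if and only if one of $p,q$ belongs to $\{\zero,\one\}$, or both are degenerate.
\end{enumerate}
\end{prop}

\begin{proof}
If $p$ is degenerate or $q=\zero$, take $\Xi=\Pi$. If $q=\one$, take for $\Xi$ the partition into singletons. If $q$ is degenerate and $p(2,2)=0$, then $\Pi$ has at most one nonsingleton block, which is either left whole or shattered according to an independent coin toss. Take $\Xi$ to be the partition into singletons in the first case and $\Pi$ in the second. Each construction gives (C2). In the remaining case, $p(2,2)>0$ and $q$ is a mixture giving positive weight to both $\zero$ and $\one$. The left side of \eqref{22} is then zero and the right side is positive, so (C1) fails. This proves (i).

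If one of $p,q$ belongs to $\{\zero,\one\}$, then $\Xi$ or $\tilde\Pi$ can be taken deterministic, and (C3) holds. If both are degenerate and neither belongs to $\{\zero,\one\}$, then $\tilde\Pi$ is either one block or all singletons. Take $\Xi$ independent of $\tilde\Pi$, with the law of $\Pi$ given the latter event.

In the remaining case, neither belongs to $\{\zero,\one\}$ and exactly one is degenerate. Suppose that (C3) holds with coagulator $g$. Since $r(1,1)=p(2)q(1,1)$ and $r(1;1)=p(1,1)$ are positive, so are $g(2)$ and $g(1,1)$. But exactly one of
\[
\tilde p(2,1)\,g(2)=p(3)\,q(2,1),\qquad\tilde p(2,1)\,g(1,1)=p(2,1)\,q(2)
\]
is zero, a contradiction.
\end{proof}

\section{Duality when both operators are dependent}\label{sec:dep}

Condition (C2) lets the coagulator depend on its input. We now give the fragmentation the same freedom. Call $(\Pi,\tilde\Pi)$ a \emph{dependent fragmentation directed by $\bq$} if $\bq$ is a random EPPF and, conditionally on $\bq$, the partition $\Pi$ is exchangeable and $\tilde\Pi=\FRAG_{\bq}(\Pi)$. For example, $\bq$ may be any measurable function of the ranked frequencies of $\Pi$.

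\begin{thm}\label{thm:dep}
Let $(\Pi,\tilde\Pi)$ be a dependent fragmentation directed by $\bq$, and suppose that $\Pi$ has infinitely many infinite blocks a.s. The following are equivalent.
\begin{enumerate}
\item[(i)] \textup{(C1)} holds.
\item[(ii)] \textup{(C2)} holds.
\item[(iii)] Almost surely, either $\bq\in\{\zero,\one\}$, or there are $0\le\beta<\alpha<1$ such that $\bq=p_{\alpha,-\beta}$ and the law of $\Pi$ given $\bq$ belongs to $\G_\beta$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $\tilde\Pi$ has infinitely many blocks, there is a unique $\Xi$ with $\Pi=\COAG(\tilde\Pi,\Xi)$. Assume (iii). By Theorem~\ref{thm:main} and Proposition~\ref{prop:deg}, $\tilde\Pi$ and $\Xi$ are independent paintbox partitions given $(\bq,\tilde V,Q)$. This conditional law does not involve $\bq$, so (ii) holds. We already know that (ii) implies (i).

Assume (i). In the present setting, (C1) is equivalent to
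\begin{equation}\label{perm}
(\tilde\Pi,\sigma\Xi)\overset{d}{=}(\tilde\Pi,\Xi)\quad\text{for every finite permutation $\sigma$ of $\N$}.
\end{equation}
Indeed, \eqref{perm} gives (C1) by restriction to $[\tilde K_n]$. Conversely, suppose that $\sigma$ moves only points of $[k]$. By (C1), $\Xi_k$ and $\sigma\Xi_k$ have the same law given $\tilde\Pi_n$ on $\{\tilde K_n\ge k\}$, and letting $n\to\infty$ gives \eqref{perm}.

We next recover $\bq$ from the nested pair. Fix a partition $\pi$ of $[j]$. Let $\xi_i$ be the indicator that $\tilde\Pi$ induces the pattern $\pi$ on the $j$ least elements of the $i$th infinite block of $\Pi$. Given $(\bq,\Pi)$, the $\xi_i$ are independent Bernoulli variables whose mean is the $\bq$-probability of $\pi$. This probability is therefore $\lim_{N}N^{-1}\sum_{i\le N}\xi_i$ a.s. These limits define a measurable function $F$ with $\bq=F(\tilde\Pi,\Xi)$.

Replacing $\Xi$ by $\sigma\Xi$ alters only the finitely many blocks of $\Pi$ that contain one of the first $k$ blocks of $\tilde\Pi$. All other blocks keep their subdivisions and their relative order. So the sequence $(\xi_i)$ changes by finitely many deletions and insertions, and its Ces\`aro limit is unchanged. Hence $F(\tilde\Pi,\sigma\Xi)=\bq$ a.s., and \eqref{perm} yields
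\[
(\bq,\tilde\Pi,\sigma\Xi)\overset{d}{=}(\bq,\tilde\Pi,\Xi).
\]
There are countably many $\sigma$, so (C1) holds conditionally on $\bq$, almost surely.

Given $\bq$, the pair is an independent fragmentation whose input $p$ satisfies $p(2,2)>0$. If $\bq$ is degenerate, Proposition~\ref{prop:deg} gives $\bq\in\{\zero,\one\}$. Otherwise Theorem~\ref{thm:main} gives an admissible triple $(\beta,\alpha,\bq)$ with $p\in\G_\beta$. By \eqref{extreme}, a Gibbs partition of negative index has only finitely many infinite blocks. So $\beta\ge0$, and (iii) follows.
\end{proof}

Taking $\bq$ deterministic and using \eqref{extreme} gives the converse in the setting of \cite{HJL}.

\begin{cor}
Let $V$ be a random mass partition with infinitely many positive masses a.s., and let $q\notin\{\zero,\one\}$. Fragmentation of $V$ by $q$ has a dual dependent coagulation if and only if $q=p_{\alpha,-\beta}$ for some $0\le\beta<\alpha<1$, and the law of $V$ is a mixture of the laws $\PD(\beta|t)$ if $\beta>0$, or of the laws $\PD(0,\theta)$ if $\beta=0$.
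\end{cor}

\begin{rem}
The hypothesis of infinitely many infinite blocks cannot be dropped from Theorem~\ref{thm:dep}. In the following example, all mass not listed is carried by singletons. With probability $\frac23$, let $\Pi$ have frequencies $(\frac13,\frac13)$ and let $\bq=\frac12(\zero+\one)$. With probability $\frac13$, let $\Pi$ have the single frequency $\frac23$ and let $\bq$ be the paintbox law with the single frequency $\frac12$. The same pair arises from (C2) when $(\tilde V,Q)$ takes the values
\[
\big((\tfrac13,\tfrac13),\,0\big),\qquad\big(0,\,(\tfrac13,\tfrac13)\big),\qquad\big((\tfrac13),\,(\tfrac12)\big)
\]
with probabilities $\frac16$, $\frac16$ and $\frac23$. In the last case the infinite block of $\tilde\Pi$ is merged with probability $\frac12$.

This pair is not a mixture of independent fragmentations satisfying (C1). A component that cuts a block of frequency $\frac23$ into an infinite piece and singletons would have $p$ and $q$ nondegenerate and $q$ not proper, contrary to Theorem~\ref{thm:main}. We do not classify the dependent fragmentations with finitely many infinite blocks that satisfy (C1).
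\end{rem}

\section{A second fragmentation from $\PD(\beta,\beta)$ to $\PD(\alpha,\alpha)$}\label{sec:one}

One might expect Theorem~\ref{thm:two} to hold with a single nondegenerate input. This fails for every pair of indices considered in \cite{HJL}. The construction is a discrete version of the nesting of stable regenerative sets by intersection, which Bertoin and Pitman \cite{BP} compared with the nesting by subordination that underlies \eqref{pitman}.

\begin{prop}\label{prop:one}
For every $0<\beta<\alpha<1$ there is an EPPF $q\neq p_{\alpha,-\beta}$ such that $\FRAG_q(p_{\beta,\beta})=p_{\alpha,\alpha}$.
\end{prop}

\begin{proof}
Let $R\subseteq\{0,1,2,\ldots\}$ be a renewal process started at $0$, with gap law $\phi^{[\alpha]}_n=\alpha(1-\alpha)_{n-1}/n!$. This law has generating function $1-(1-z)^\alpha$, so $u^{[\alpha]}_n:=\Pp(n\in R)=(\alpha)_n/n!$. From \eqref{pd},
\[
\frac{n!}{k!\prod_jn_j!}\,p_{\alpha,\alpha}(n_1,\ldots,n_k)=\frac{\prod_j\phi^{[\alpha]}_{n_j}}{u^{[\alpha]}_n}.
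\]
Thus, given $n\in R$, the gaps of $R$ in $[0,n]$ are distributed as the randomly ordered block sizes of a $\PD(\alpha,\alpha)$ partition of $[n]$. The same holds with $\beta$ in place of $\alpha$.

Kaluza's theorem \cite{Kaluza} implies that a bounded positive log-convex sequence with initial term $1$ is the renewal sequence of a possibly terminating renewal process. It applies to $y_n=(\beta)_n/(\alpha)_n$, since $y_{n+1}/y_n=(\beta+n)/(\alpha+n)$ is increasing and less than $1$. Let $R'$ be a renewal process with $\Pp(n\in R')=y_n$, independent of $R$. The pair $(R,R')$ regenerates at its common points. So $R\cap R'$ is a renewal process with renewal sequence $u^{[\alpha]}_ny_n=u_n^{[\beta]}$, and hence with gap law $\phi^{[\beta]}$.

Condition on the first positive point of $R\cap R'$ being $n$. Let $q_n$ be the law of the exchangeable partition of $[n]$ whose block sizes are the gaps of $R$ in $[0,n]$ under this conditioning.

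Now condition instead on $n\in R\cap R'$. The gaps of $R\cap R'$ in $[0,n]$ are the block sizes of a $\PD(\beta,\beta)$ partition of $[n]$. By regeneration, $R$ subdivides them independently, a gap of length $j$ according to $q_j$. Since $R'$ is independent of $R$, the resulting pieces are the block sizes of a $\PD(\alpha,\alpha)$ partition. An exchangeable law on partitions of $[n]$ is determined by the law of its block sizes. So, for every $n$, fragmenting a $\PD(\beta,\beta)$ partition $\Pi_n$ by the family $(q_j)$ gives a $\PD(\alpha,\alpha)$ partition of $[n]$.

It remains to show that $(q_j)$ is consistent. Suppose that $q_{j+1}$ restricts to $q_j$ for all $j<n$. Starting from $\Pi_{n+1}$, we may fragment and then delete $n+1$, or delete $n+1$ and then fragment. Both procedures give the $\PD(\alpha,\alpha)$ law on $[n]$. By the induction hypothesis, they give the same conditional law whenever $\Pi_{n+1}$ has more than one block. They must therefore also agree on the event, of positive probability, that $\Pi_{n+1}$ has one block. On that event they give the restriction of $q_{n+1}$ and $q_n$, respectively. Hence $(q_j)$ defines an EPPF $q$.

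Finally, $q\neq p_{\alpha,-\beta}$, because fragmentation by the latter maps $p_{\beta,\beta}$ to $p_{\alpha,\beta}\neq p_{\alpha,\alpha}$.
\end{proof}

\begin{rem}
By Theorem~\ref{thm:two}, the operator in Proposition~\ref{prop:one} maps no other proper member of $\G_\beta$ into $\G_\alpha$. By Theorem~\ref{thm:dep}, its action on $\PD(\beta,\beta)$ has no dual coagulation, even in the sense (C1). So the duality hypothesis in Theorem~\ref{thm:main} cannot be replaced by the hypothesis that the input and the output are both Gibbs.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Bertoin} J. Bertoin. \emph{Random Fragmentation and Coagulation Processes}. Cambridge University Press, 2006.

\bibitem{BP} J. Bertoin and J. Pitman. Two coalescents derived from the ranges of stable subordinators. \emph{Electron. J. Probab.} 5 (2000), no. 7, 1--17.

\bibitem{DeBlasi} P. De Blasi, S. Favaro, A. Lijoi, R. H. Mena, I. Pr\"unster and M. Ruggiero. Are Gibbs-type priors the most natural generalization of the Dirichlet process? \emph{IEEE Trans. Pattern Anal. Mach. Intell.} 37 (2015), 212--229.

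\bibitem{DGM} R. Dong, C. Goldschmidt and J. B. Martin. Coagulation--fragmentation duality, Poisson--Dirichlet distributions and random recursive trees. \emph{Ann. Appl. Probab.} 16 (2006), 1733--1750.

\bibitem{GP} A. Gnedin and J. Pitman. Exchangeable Gibbs partitions and Stirling triangles. \emph{J. Math. Sci.} 138 (2006), 5674--5685. arXiv:math/0412494.

\bibitem{HJL06} M.-W. Ho, L. F. James and J. W. Lau. Coagulation fragmentation laws induced by general coagulations of two-parameter Poisson--Dirichlet processes. arXiv:math/0601608, 2006.

\bibitem{HJL} M.-W. Ho, L. F. James and J. W. Lau. Inverse clustering of Gibbs partitions via independent fragmentation and dual dependent coagulation operators. \emph{J. Appl. Probab.} (2025), doi:10.1017/jpr.2025.28. Numbering refers to the November 2022 preprint, arXiv:2211.11223.

\bibitem{James10} L. F. James. Coag-Frag duality for a class of stable Poisson--Kingman mixtures. arXiv:1008.2420, 2010.

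\bibitem{James25} L. F. James. Coagulation-fragmentation duality of infinitely exchangeable partitions from coupled mixed Poisson species sampling models. arXiv:2508.18668, 2025.

\bibitem{JLR} L. F. James, J. Lee and N. Ross. Network and interaction models for data with hierarchical granularity via fragmentation and coagulation. arXiv:2408.04866, 2024.

\bibitem{Kaluza} T. Kaluza. \"Uber die Koeffizienten reziproker Potenzreihen. \emph{Math. Z.} 28 (1928), 161--170.

\bibitem{Pit99} J. Pitman. Coalescents with multiple collisions. \emph{Ann. Probab.} 27 (1999), 1870--1902.

\bibitem{Pit03} J. Pitman. Poisson--Kingman partitions. In \emph{Statistics and Science: A Festschrift for Terry Speed}, IMS Lecture Notes Monogr. Ser. 40 (2003), 1--34.

\bibitem{Pit06} J. Pitman. \emph{Combinatorial Stochastic Processes}. Lecture Notes in Math. 1875, Springer, 2006.

\end{thebibliography}

\end{document}
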